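\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{A short proof of the division theorem for smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dd}{\underline{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Spec{Spec}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.~Gorinov's theorem that the space of equations of smooth complete intersections in $\C P^n$ has a geometric quotient by $\GL_{n+1}(\C)$ whose Leray spectral sequence degenerates. The proof rests on one relation between Chern classes, which expresses the fact that a line through the vertex of a cone is tangent to the cone if it lies on it. The argument is the same in every codimension and uses neither induction nor intersection multiplicities. It also recovers the accompanying restrictions on the orders of automorphism groups.
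\end{abstract}

\section{Introduction and main results}\label{intro}

Fix integers $1\leq k\leq n+1$ and a multidegree $\dd=(d_1,\ldots,d_k)$ with $2\leq d_1\leq\cdots\leq d_k$. Let $\Pi_{\dd,n}$ be the vector space of tuples $f=(f_1,\ldots,f_k)$ of complex forms of these degrees on $\C^{n+1}$. Call $f$ {\it singular at} $x\neq 0$ if $f(x)=0$ and the differential $df|_x:\C^{n+1}\to\C^k$ is not surjective, and {\it nonsingular} if there is no such $x$. The singular tuples make up the discriminant $\Sigma_{\dd,n}$. We abbreviate
$$X=\Pi_{\dd,n}\setminus\Sigma_{\dd,n},\qquad G=\GL_{n+1}(\C).$$
The group $G$ acts on $X$ by substitution, so each $f\in X$ has an orbit map $o_f:G\to X$, $A\mapsto f\circ A$.

Put $r=n+1-k$ and $D=d_1\cdots d_k$. Define integers $s_j$, with $s_j=0$ for $j<0$, by
\begin{equation}\label{defs}
\sum_j s_jt^j=\prod_{l=1}^k\frac{1}{1-(d_l-1)t},
\end{equation}
and set
\begin{equation}\label{defm}
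m_i=D\bigl(s_r-s_{r-1}+\cdots+(-1)^{i-1}s_{r-i+1}\bigr),\qquad M=m_1\cdots m_{n+1}.
\end{equation}

Our goal is a simple proof of the following result of A.~Gorinov \cite[theorem 1]{gor}, which we state with the admissible primes made explicit.

\begin{theorem}\label{main}
Let $\dd\neq(2)$. Then $M>0$, and there is a geometric quotient $\pi:X\to X/G$. If $K$ is $\Q$, or $\Z/p$ for a prime $p$ not dividing $M$, then the Leray spectral sequence of $\pi$ with coefficients in $K$ degenerates at $E_2$, and
$$H^*(X,K)\cong H^*(X/G,K)\otimes H^*(G,K).$$
\end{theorem}

Write $P_{\mathrm{mHdg}}(Y)=\sum h^{p,q}(H^j(Y,\Q))\,t^ju^pv^q$ for the mixed Hodge polynomial of a variety $Y$, and $P_{\mathrm{mHdg},c}(Y)$ for its analogue with compact supports. The theorem owes its name to the next statement \cite[corollary 1]{gor}.

\begin{corollary}\label{hodge}
Let $\dd\neq(2)$, and let $P$ be either $P_{\mathrm{mHdg}}$ or $P_{\mathrm{mHdg},c}$. Then $P(X)=P(G)\,P(X/G)$.
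\end{corollary}

Since our calculation is done over $\Z$, it also gives the following known bounds \cite{gor,gk}.

\begin{theorem}\label{orders}
For $\dd\neq(2)$, the order of the stabiliser in $G$ of any $f\in X$ divides $M$. For $\dd=(d)$, $d>2$, and $n\geq 1$, the order of the group of projective transformations preserving a smooth hypersurface of degree $d$ in $\C P^n$ divides $M/d$.
\end{theorem}

The case $k=1$, $K=\Q$ of theorem \ref{main} is due to C.~Peters and J.~Steenbrink \cite{ps}. By a version of the Leray--Hirsch theorem, they reduce it to the surjectivity of $o_f^*$, and we keep this reduction. In \cite{ps} and \cite{gor} surjectivity is proved using classes dual to subvarieties of the discriminant. Their pullbacks are found by induction on $n$ (in \cite{gor}, on $n$ and $k$), which requires a series of intersection multiplicities.

A.~Gorinov and N.~Konovalov \cite{gk} later gave a criterion for surjectivity that applies to general equivariant vector bundles. They pass to a line bundle by the Cayley trick, build secondary characteristic classes of its jet bundle, and express their pullbacks through a decomposition of the equivariant Euler class, which is then to be computed in each case. The use of equivariant characteristic classes to study $o_f^*$ comes from their work, as does the observation that surjectivity forces the stabilisers to be finite.

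Related calculations occur in the study of Chow rings of moduli stacks. For hypersurfaces, D.~Fulghesu and A.~Vistoli \cite[theorem 4.5]{fv} obtain relations by taking the class of the universal singular locus and subtracting a multiple of the projective bundle relation. The last step of our lemma \ref{key} is the same manipulation. A.~Di Lorenzo \cite{dl} extends their method to complete intersections by resolving the discriminant and integrating over a flag variety.

The simplification offered here is to compute on the smooth complete intersections instead of the singular ones. Given a family of them in the projectivisation of a vector bundle $V$, the tautological line bundle lies both in $V$ and in the bundle of tangent spaces to the affine cones. Each inclusion yields a relation of degree $n+1$, and comparing the two gives $m_ic_i(V)=0$ for all $i$ at once. We have not found this argument in the literature. Together with transgression, it replaces sections 3 and 4 of \cite{gor} and the preliminaries on which they depend. No result of the papers just discussed is used in the proofs.

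Section \ref{prelim} lists the classical facts we need. The calculation is carried out in section \ref{action}, and section \ref{coeff} checks that $m_i>0$. The theorems are deduced in section \ref{proofs}. In section \ref{discussion} we compare our numbers with the earlier ones.

\section{Notation and preliminaries}\label{prelim}

Varieties are complex. Cohomology is taken in the classical topology, over $\Z$ if no coefficients are shown. The set $\Sigma_{\dd,n}$ is Zariski closed, being the projection of a closed subset of $\Pi_{\dd,n}\times\C P^n$. Its complement $X$ is nonempty by Bertini's theorem and is connected, so all orbit maps are homotopic.

\subsection{Projective bundles}\label{pb}

Let $V$ be a vector bundle of rank $n+1$ on a variety $B$. Let ${\mathbb P}(V)$ be the bundle of lines in $V$, with tautological line bundle $\OO(-1)$, and put $h=c_1(\OO(1))$. We omit pullbacks from the notation. By the projective bundle theorem \cite[chapter 17]{hus}, $H^*({\mathbb P}(V))$ is a free $H^*(B)$-module with basis $1,h,\ldots,h^n$.

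If a vector bundle $W$ of rank $\rho$ on a subvariety of ${\mathbb P}(V)$ contains $\OO(-1)$ as a subbundle, then $W\otimes\OO(1)$ has a nowhere vanishing section. Hence its top Chern class is zero:
\begin{equation}\label{line}
\sum_{j=0}^{\rho}c_j(W)\,h^{\rho-j}=0.
\end{equation}

\subsection{Transgression}\label{trans}

By A.~Borel's theorem \cite{borel}, $H^*(G)$ is the exterior algebra on classes $e_i\in H^{2i-1}(G)$, $1\leq i\leq n+1$, which transgress to the Chern classes. That is, let $\varpi:E\to B$ be the frame bundle of $V$, and identify its fibre over $b\in B$ with $G$ by choosing a frame. Then the coboundary of $e_i$ in $H^{2i}(E,G)$ is $\varpi^*c_i(V)$, where $c_i(V)$ is viewed in $H^{2i}(B,b)=H^{2i}(B)$. By the exact sequence of the pair $(E,G)$,
\begin{equation}\label{extend}
\mbox{if $m\,c_i(V)=0$ for an integer $m$, then $m\,e_i$ extends to $E$.}
\end{equation}

\subsection{Affine varieties and their quotients}\label{affine}

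We use three standard theorems.
\begin{enumerate}
\item[(a)] (Andreotti--Frankel \cite{af}.) A smooth affine variety of complex dimension $m$ has no cohomology in degrees above $m$.
\item[(b)] (Mumford \cite[chapter 1, \S 2]{git}.) If $G$ acts on an affine variety $Y$ and all orbits are closed, then $\pi:Y\to\Spec\C[Y]^G$ is a geometric quotient.
\item[(c)] (Luna's slice theorem \cite{luna}, read in the classical topology.) Suppose in addition that $Y$ is smooth and that $y\in Y$ has finite stabiliser $H$. Then over a neighbourhood of $\pi(y)$ the map $\pi$ is $G$-equivariantly isomorphic to $(S\times G)/H\to S/H$. Here $S$ is an open ball about $0$ in a unitary representation of $H$, the group $H$ acts on $G$ by left translations, and $y$ corresponds to $(0,1)$.
\end{enumerate}

\section{The orbit maps in cohomology}\label{action}

\subsection{The Chern classes of a family of equations}

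\begin{lemma}\label{key}
Let $V$ be an algebraic vector bundle of rank $n+1$ on a smooth variety $B$. Suppose that $\bigoplus_l\Sym^{d_l}V^*$ has a section $f$ that is nonsingular on every fibre of $V$. Then $m_ic_i(V)=0$ in $H^{2i}(B)$ for $i=1,\ldots,n+1$.
\end{lemma}

{\bf Proof.} Write $c_i=c_i(V)$ and $\sigma_q=\sum_{j\leq q}(-1)^js_j$, so that $\sigma_q=0$ for $q<0$. Formula (\ref{line}) for $W=V$ reads
\begin{equation}\label{first}
\sum_{i=0}^{n+1}c_i\,h^{n+1-i}=0.
\end{equation}

Regard $f$ as a section of $\bigoplus_l\OO(d_l)$ over ${\mathbb P}(V)$. By nonsingularity it is transversal to the zero section, so its zero locus $Z$ is a closed submanifold with cohomology class $Dh^k$. Again by nonsingularity, differentiation along the fibres of $V$ gives an exact sequence of vector bundles on $Z$
$$0\longrightarrow T\longrightarrow V\stackrel{df}{\longrightarrow}\bigoplus_{l=1}^k\OO(d_l-1)\longrightarrow 0.$$
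The kernel $T$ has rank $r$, and $c(T)=c(V)\sum_j(-1)^js_jh^j$ by (\ref{defs}).

Euler's identity $df_l|_x(x)=d_lf_l(x)$ shows that $\OO(-1)\subset T$. Formula (\ref{line}) for $W=T$ therefore gives
$$0=\sum_{j=0}^r\sum_{i=0}^j(-1)^{j-i}s_{j-i}\,c_i\,h^{r-i}=\sum_{i=0}^r\sigma_{r-i}\,c_i\,h^{r-i}\quad\mbox{in }H^*(Z).$$
Restriction to $Z$ followed by the Gysin map $H^*(Z)\to H^{*+2k}({\mathbb P}(V))$ is multiplication by $Dh^k$. Hence in $H^*({\mathbb P}(V))$ we have
\begin{equation}\label{second}
\sum_{i=0}^{n+1}D\sigma_{r-i}\,c_i\,h^{n+1-i}=0.
\end{equation}
(This includes the case $k=n+1$, where $Z$ is empty and (\ref{second}) says that its class $Dh^{n+1}$ vanishes.)

Subtract (\ref{second}) from $D\sigma_r$ times (\ref{first}). The terms with $i=0$ cancel. Since $D(\sigma_r-\sigma_{r-i})=(-1)^rm_i$, we are left with
$$\sum_{i=1}^{n+1}m_ic_i\,h^{n+1-i}=0.$$
As $1,h,\ldots,h^n$ is a basis over $H^*(B)$, every $m_ic_i$ is zero. $\clubsuit$

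\subsection{The classes $a_i$}

\begin{lemma}\label{classes}
There are classes $a_i\in H^{2i-1}(X)$, $i=1,\ldots,n+1$, such that $o_f^*a_i=m_ie_i$ for all $f\in X$.
\end{lemma}

{\bf Proof.} Let $B$ be the set of pairs $(L,g)$, where $L\subset\C^{2n+2}$ is a vector subspace of dimension $n+1$ and $g$ is a nonsingular tuple of forms of multidegree $\dd$ on $L$. It is a smooth variety, being Zariski open in a vector bundle over a Grassmannian. The bundle $V$ with fibre $L$ over $(L,g)$ satisfies the hypothesis of lemma \ref{key} by construction.

Let $F$ be the Stiefel manifold of injective linear maps $\varphi:\C^{n+1}\to\C^{2n+2}$. The frame bundle of $V$ is
$$F\times X\to B,\qquad(\varphi,f)\mapsto(\mathrm{im}\,\varphi,\ f\circ\varphi^{-1}),$$
and its fibre through $(\varphi,f)$ is parametrised by $A\mapsto(\varphi\circ A,f\circ A)$, $A\in G$. By lemma \ref{key} and (\ref{extend}), the class $m_ie_i$ extends from this fibre to $F\times X$. Since $F$ is $(2n+2)$-connected, the extension is the pullback of some $a_i\in H^{2i-1}(X)$. The fibre inclusion followed by the projection to $X$ is $o_f$, so $o_f^*a_i=m_ie_i$. This holds for all $f$, because the orbit maps are homotopic. $\clubsuit$

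\section{Positivity of the coefficients}\label{coeff}

\begin{lemma}\label{positive}
If $\dd\neq(2)$, then $m_i>0$ for $i=1,\ldots,n+1$.
\end{lemma}

{\bf Proof.} The number $s_j$ is the sum of all monomials of degree $j$ in $k$ variables, evaluated at the positive integers $d_1-1,\ldots,d_k-1$. For $j\geq1$, the monomials containing the last variable contribute $(d_k-1)s_{j-1}$. If $k>1$ there are further monomials, and if $k=1$ then $d_k-1\geq2$. In both cases $0=s_{-1}<s_0<s_1<\cdots$.

Now group the terms of (\ref{defm}) as $(s_r-s_{r-1})+(s_{r-2}-s_{r-3})+\cdots$, the last group being a single term when $i$ is odd. All groups are nonnegative, and the first is positive since $r\geq0$. $\clubsuit$

\section{Proofs of the theorems}\label{proofs}

In this section $\dd\neq(2)$, so $M>0$. The class $a=a_1\cdots a_{n+1}$ has degree $(n+1)^2=\dim_\C G$, and
\begin{equation}\label{top}
o_f^*a=M\,e_1\cdots e_{n+1}\neq0.
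\end{equation}

\subsection{The geometric quotient}

\begin{Prop}\label{stab}
The variety $X$ is affine and all its orbits are closed. Every stabiliser is finite, of order dividing $M$.
\end{Prop}

{\bf Proof.} A tuple is singular at $(1,0,\ldots,0)$ exactly when the coefficient of $x_0^{d_l}$ in each $f_l$ vanishes and the $k\times n$ matrix of coefficients of $x_0^{d_l-1}x_j$, $j\geq 1$, has rank less than $k$. These tuples form an irreducible variety $\Sigma_0$. Thus $\Sigma_{\dd,n}$, the image of $\Sigma_0\times G$, is irreducible. If it had codimension at least 2, then $X$ would be simply connected, whereas $a_1\in H^1(X)$ is nonzero. So $\Sigma_{\dd,n}$ is a hypersurface and $X$ is affine.

An orbit $O\subset X$ of minimal dimension is closed, since its boundary would consist of orbits of smaller dimension. Hence $O$ is a smooth affine variety. By (\ref{top}) we have $a|_O\neq0$, so $\dim O\geq\dim G$ by \ref{affine}(a). It follows that all orbits have dimension $\dim G$. They are therefore all closed, and the stabilisers are finite.

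Let $H$ be the stabiliser of $f$. Moving $f$ along its orbit conjugates $H$, so we may assume that $H$ lies in the unitary group $\UU_{n+1}$. The restriction of $o_f$ to $\UU_{n+1}$ factors through the covering $\UU_{n+1}\to H\backslash\UU_{n+1}$, a map of degree $|H|$ between closed oriented manifolds. Hence $|H|$ divides $\langle o_f^*a,[\UU_{n+1}]\rangle=\pm M$. $\clubsuit$

\subsection{Proof of theorem \ref{main}}

The geometric quotient $\pi:X\to X/G$ exists by proposition \ref{stab} and \ref{affine}(b). The rest is the Leray--Hirsch argument, as in \cite[section 2]{ps}.

Choose homogeneous classes $b_\alpha\in H^*(X,K)$ whose pullbacks under the orbit maps form a basis of $H^*(G,K)$. Since $M$ is invertible in $K$, the square-free monomials in the $a_i$ are one such choice.

Let $f\in X$ have stabiliser $H$. Apply \ref{affine}(c) and shrink the ball $S$. We see that $\pi(f)$ has a basis of neighbourhoods whose preimages deformation retract onto the orbit $H\backslash G$. The stalk of $R^q\pi_*K$ at $\pi(f)$ is thus $H^q(H\backslash G,K)$. As $|H|$ divides $M$, it is invertible in $K$, so $H^*(H\backslash G,K)\to H^*(G,K)$ is injective by transfer. The restrictions of the $b_\alpha$ to the orbit are mapped to a basis, so they form a basis themselves.

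Consequently the $b_\alpha$ trivialise the sheaves $R^q\pi_*K$, and $E_2$ is the free $H^*(X/G,K)$-module on their images in $E_2^{0,*}$. The differentials are $H^*(X/G,K)$-linear up to sign, and they vanish on these generators, which come from $H^*(X,K)$. Hence $E_2=E_\infty$, and the $b_\alpha$ form a basis of $H^*(X,K)$ over $H^*(X/G,K)$. $\clubsuit$

\subsection{Proofs of corollary \ref{hodge} and theorem \ref{orders}}

The complex cohomology of a variety carries Deligne's bigrading, whose pieces have dimensions $h^{p,q}$ and which is respected by pullbacks and cup products (see \cite{mhs}). Since $o_f^*$ is surjective, the argument above applies with $K=\C$ and with bihomogeneous $b_\alpha$. The resulting isomorphism
$$H^*(X/G,\C)\otimes H^*(G,\C)\to H^*(X,\C),\qquad y\otimes o_f^*b_\alpha\mapsto\pi^*y\smile b_\alpha,$$
preserves the degree and the bigrading. This proves the corollary for $P_{\mathrm{mHdg}}$.

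Each of $Y=X,\ G,\ X/G$ is an irreducible variety and a rational homology manifold, the last one by \ref{affine}(c). Poincar\'e duality therefore gives
$$P_{\mathrm{mHdg},c}(Y)(t,u,v)=(t^2uv)^{\dim Y}P_{\mathrm{mHdg}}(Y)(t^{-1},u^{-1},v^{-1}).$$
As $\dim X=\dim G+\dim X/G$, the corollary follows for $P_{\mathrm{mHdg},c}$ too. $\clubsuit$

\medskip
The first assertion of theorem \ref{orders} is part of proposition \ref{stab}. For the second, a matrix preserving the smooth hypersurface $f=0$ multiplies $f$ by a scalar, so it can be rescaled to fix $f$. The stabiliser of $f$ thus maps onto the projective group in question, and the kernel consists of the $d$-th roots of unity. $\clubsuit$

\section{Discussion}\label{discussion}

\subsection{Particular cases}

If $k=n+1$, every $m_i$ equals $D$. If $\dd=(d)$, summing a geometric progression gives
$$m_i=(d-1)^{n+1}+(-1)^{i+1}(d-1)^{n+1-i}.$$
For $d=2$ this is $2$ when $i$ is odd and $0$ when $i$ is even. Lemma \ref{key} then becomes the familiar fact that the odd Chern classes of a bundle with a nondegenerate quadratic form are killed by $2$.

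For $d>2$ we get $M/d=(d-1)^nm_2\cdots m_{n+1}$, the bound stated in the introduction of \cite{gk}. It divides the bound of \cite[theorem 3]{gor}. Indeed, the $i$-th factor of the product there is a multiple of $m_{n+1-i}$, and the factor with $i=0$, divided by $n+1$, is $(d-1)^nm_{n+1}$.

\subsection{Comparison with the linking numbers}

The $m_i$ are exactly the coefficients computed in \cite{gor}. To see this, note that $(-1)^r(D\sigma_r-1)$ equals $(d_1-1)^{n+1}$ for $k=1$ and $D-1$ for $k=n+1$. Moreover $\sigma_r+(d_1-1)\sigma_{r-1}=\sigma'_r$, where $\sigma'$ is formed from $(d_2,\ldots,d_k)$. These identities give the initial values and the recursion that determine the numbers $N(\dd,n)$ in \cite[section 4.1]{gor}, so
$$N(\dd,n)=(-1)^r(D\sigma_r-1).$$
Both cases of the formula in \cite[section 4.3]{gor} then reduce to $(-1)^rD(\sigma_r-\sigma_{r-i})=m_i$. The short proof therefore covers the same primes as the original one and gives the same bound on stabilisers.

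\end{document}
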